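\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{{\bf A direct enumeration of rational plane curves tangent to a cubic}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}
\maketitle

\begin{abstract}
Cadman counted the rational plane curves having specified simple contacts, specified tangencies and unspecified tangencies with a smooth cubic $E$. His proof uses the Gromov-Witten theory of a root stack. We prove his formulas in full using only ordinary stable maps to $\bP^2$. The starting point is that intersection with $E$ is a finite linear projection of the variety of rational curves.
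\end{abstract}

\section{Introduction}

Kontsevich's formula for the number of rational plane curves through $3d-1$ general points has a short proof. One drops a point and compares the zeros and poles of a cross-ratio on the resulting one-parameter family \cite{KM,FP}. Cadman \cite{C1} generalized the formula to curves with tangencies to a smooth cubic $E$. In this paper we show that the short proof generalizes as well.

Curves with prescribed contacts were counted by Caporaso and Harris \cite{CH} for a line and by Vakil \cite{V1} for a conic. For a cubic, the proofs known to us are the one in \cite{C1} and its extension to higher contacts by Cadman and Chen \cite{CC}. They need twisted stable maps to a root stack \cite{C2}, the virtual fundamental class, the orbifold WDVV equations \cite{C3}, and deformation lemmas from \cite{CH}. They must then show that the virtual counts are enumerative. Relative Gromov-Witten theory \cite{Ga,FW} also works with virtual counts. Our proof uses none of this.

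The question is the following. Let $d\ge1$ and $a,b,c\ge0$ satisfy
$$a+2b+2c\le 3d,\qquad t:=3d-1-a-2b-c\ge0.$$
Consider the irreducible rational curves of degree $d$ with $b+c$ branches simply tangent to $E$ and all other contacts of order one. Require $a$ of the order one contacts and $b$ of the tangencies to lie at given general points of $E$. What is the number $N_d(a,b,c)$ of such curves through $t$ general points of $\bP^2$? Cadman's answer is Theorem \ref{th:main}, which includes the fact that these curves are nodal and are smooth along $E$.

In section \ref{sec:def} we observe that a curve with rational components is determined, up to finitely many choices, by the divisor it cuts on $E$. Dimension counts then become rank computations for an integer matrix. They leave only two kinds of degeneration, whose multiplicities come from the implicit function theorem.

In section \ref{sec:int} the same observation gives the dependence of $N_d(a,b,c)$ on $a,b,c$. In section \ref{sec:main} we apply Kontsevich's argument, which completes the proof. Section \ref{sec:enum} is a supplement, in which the same rank computation recovers Cadman's comparison with the invariants of the root stack.

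Several ingredients are borrowed. Lemma \ref{th:finite} is a geometric form of the relation between divisor classes in \cite[3.1]{C1}. It is close in spirit to the study by Xu \cite{Xu} and Takahashi \cite{Ta} of rational curves meeting a cubic in one point. The variety $S$ below appears in \cite[4.1]{C1}, and the degree computed in section \ref{sec:int} is a case of de Jonqui\`eres' formula. Turning deformations into $1$-forms is a familiar device on K3 surfaces, and the way we exclude singularities follows \cite[\S2]{CH}. The multiplicity $2$ for a node on the tangency divisor is known from characteristic numbers \cite{V2}. The cross-ratio is applied to one tangency with a line in \cite[\S10.3]{BCMP}.

\smallskip
\noindent{\bf Notation and Conventions}

The ground field is $\bC$, and local arguments are analytic. A general point of a reducible variety means a general point of any of its components. The class of a line section of $E$ is $H$. Given $d\ge1$ and $0\le 2k\le 3d$, we put $n=3d-k$, and $(m_1,\ldots,m_n)$ denotes a sequence of $k$ twos and $3d-2k$ ones. Note that $n\ge 3d/2$. Similarly $n_i=3d_i-k_i$. We set $\binom{p}{q}=0$ unless $0\le q\le p$.

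\section{Deforming maps with tangencies to $E$}
\label{sec:def}

In this section we describe the family of rational curves with $k$ tangencies, first at a general point and then along the boundary.

\subsection{Review of stable maps}

Let $M_\ell=\overline M_{0,\ell}(\bP^2,d)$. We use the following standard facts, for which see \cite{FP}.
\begin{enumerate}
\item[(S1)] $M_\ell$ is projective of dimension $3d-1+\ell$. At maps without automorphisms it is smooth and has a universal family. The tangent space to $M_0$ at an immersion of $\bP^1$ is $H^0(\sN)$, where the normal bundle $\sN$ has degree $3d-2$.
\item[(S2)] Near a map with one node and no automorphisms, the universal curve has the form $uv=\epsilon$ at the node, where $\epsilon$ is a local coordinate on $M_\ell$. The divisor $\epsilon=0$ is locally the fiber product over $\bP^2$ of the moduli spaces of the two components, each with an extra marking.
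\item[(S3)] The fibers of the forgetful map $\pi:M_\ell\to M_0$ have dimension $\ell$. The choices of $\ell$ distinct smooth points on the source are dense in each fiber.
\item[(S4)] For $\ell\ge4$, the cross-ratio of the first four markings is a morphism $M_\ell\to\bP^1$. Two of its fibers are $D(12|34)$ and $D(13|24)$, the reduced sums of the boundary divisors on which a node separates the indicated pairs.
\end{enumerate}

We also use Kleiman's theorem \cite{Kl}. Given a map from a reduced variety to a product of planes, the preimage of a general product of lines and points is reduced of the expected dimension. When finite, it lies in any given dense open set. Apply this to an incidence correspondence over a $t$-dimensional projective variety $X$ of generically reduced plane curves. It shows that exactly $\deg X$ members pass through $t$ general points, and that they are general members of $X$.

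\subsection{Maps from smooth curves}

Let $R\subset|\sO_{\bP^2}(d)|$ be the image of $M_0$ under the map sending $f:C\to\bP^2$ to $f_*[C]$. It is a closed set of curves all of whose components are rational.

\begin{lemma}
\label{th:finite}
Intersection with $E$ is a finite morphism $\rho:R\to|dH|$, and $\rho^*\sO(1)=\sO(1)$.
\end{lemma}

\begin{proof}
The map is a linear projection whose center consists of the curves containing $E$. Since $E$ is not rational, the center is disjoint from $R$.
\end{proof}

Trivialize the tangent bundle of $E$ by a holomorphic $1$-form. For an integer matrix $\mu$ with $r$ columns, fixing the classes of the divisors $\sum_j\mu_{ij}q_j$ defines a fiber of a homomorphism on $E^r$. If nonempty, this fiber is smooth of dimension $r-\rk\mu$, with tangent space $\ker\mu$. In particular
$$S=S_d^k=\Bigl\{q\in E^n:\sum m_iq_i\sim dH\Bigr\}$$
has pure dimension $n-1$. On each of its components the coordinates are nonconstant and generically distinct. Let $\Delta\subset|dH|$ be the image of $S$.

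\begin{definition}
Let $U=U_d^k\subset M_0$ be the set of maps $f:\bP^1\to\bP^2$ which are birational onto their images and satisfy $f^*E=\sum m_iz_i$ with the $z_i$ distinct. We write $A$ for the sum of the $z_i$ with $m_i=2$.
\end{definition}

Birationality is automatic when the points $f(z_i)$ are distinct. Otherwise $d\ge2$ and $f$ factors through a nontrivial cover $\bP^1\to\bP^1$ totally ramified at all $n\ge3$ points $z_i$, contradicting the Riemann-Hurwitz formula.

For maps near $f\in U$, Weierstrass preparation expresses the pullback of $E$ near each point of $A$ by a monic quadratic polynomial. Let $\delta_1,\ldots,\delta_k$ be the discriminants. Near $f$, their common zero set is $U$.

\begin{proposition}
\label{th:regular}
Every component of $U$ has dimension $n-1$ and dominates a component of $\Delta$. A general $f\in U$ has the following properties.
\begin{enumerate}
\item It is an immersion. Its image has at worst nodes and is smooth along $E$.
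\item The differentials $d\delta_1,\ldots,d\delta_k$ are independent at $f$. The map from the universal curve over $U$ to $\bP^2$ is a submersion at every point of $\bP^1\setminus A$.
\end{enumerate}
\end{proposition}

We call a map with these two properties \emph{regular}.

\begin{proof}
Each component has dimension at least $3d-1-k=n-1$. A map in $U$ is determined by its image, so $U\to\Delta$ has finite fibers by Lemma \ref{th:finite}. This proves the first sentence. By generic smoothness, near a general $f$ the points $q_i=f(z_i)$ are distinct and define a local isomorphism from $U$ (with its reduced structure) to $S$.

To show that $f$ is an immersion we may assume $d\ge2$. Let $\Omega$ be a $2$-form on $\bP^2$ with divisor $-E$. A deformation $f_\lambda$ of $f$ in $U$, with velocity $\dot f$, gives a holomorphic $1$-form $\eta=\Omega(\dot f,df)$ on $\bP^1\setminus\{z_1,\ldots,z_n\}$. Reparametrizing the maps $f_\lambda$ does not change $\eta$. Near $q_i$ choose coordinates with $\Omega=dx\wedge dy/y$, and parametrize so that $f_\lambda(z)=(\xi_\lambda(z),z^{m_i})$. Then
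$$\eta=m_i\,\dot\xi(z)\,\frac{dz}{z}.$$
So $\eta$ is a section of $L=\omega_{\bP^1}(\sum z_i)$. Its residues are $m_i\dot q_i$, if we trivialize the tangent bundle of $E$ by the residue of $\Omega$. Since $\dot q$ is an arbitrary tangent vector to $S$, every collection of residues with sum zero occurs. Hence every section of $L$ occurs.

Now $\deg L=n-2\ge1$. If $df$ vanished at a point other than the $z_i$, every section of $L$ would vanish there. If $df$ vanished at $z_i$, then by generality $\xi_\lambda'(0)=0$ for all $\lambda$, so $\dot\xi'(0)=0$ and no section of $L$ would have a simple zero at $z_i$. Both are impossible, so $f$ is an immersion. Its image is smooth along $E$ because the $q_i$ are distinct.

At a point of $A$, write the branch and its deformations as graphs $y=g(x)$, with the tangency at $x=0$. The normal vector field is given by $\dot g$, and the differential of the discriminant is a nonzero multiple of $\dot g(0)$. Thus the $d\delta_j$ are the evaluations of $H^0(\sN)$ at the points of $A$. As $\sN(-A)$ has degree $n-2\ge0$, they are independent, and their common kernel $H^0(\sN(-A))$ generates $\sN$ away from $A$. This proves property 2.

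Finally let $d\ge3$. Then $n-2\ge3$, so the sections of $\sN(-A)$ take arbitrary values at any three points outside $A$. Since $f$ is general, a tangency of two branches or a crossing of three pairwise transverse branches would persist under all deformations in $U$. In the first case, a section vanishing at one of the two preimages would vanish at the other. In the second, a section vanishing at two of the three preimages would vanish at the third. So neither occurs, and the image is nodal.
\end{proof}

\subsection{Maps from nodal curves}

Let $W$ be the closure of $U$ in $M_0$. Consider stable maps obtained by gluing, at one point, two regular maps $f_i\in U_{d_i}^{k_i}$ with different images and $d_1+d_2=d$. We say that such a map has
\begin{itemize}
\item \emph{type I} if $k_1+k_2=k$ and the node does not map to $E$;
\item \emph{type II} if $k_1+k_2=k-1$ and the node is a simple point of both $f_1^*E$ and $f_2^*E$.
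\end{itemize}

\begin{lemma}
\label{th:boundary}
Let $n\ge4$, and let $Z\subset W$ be an irreducible family of maps with reducible sources whose image curves vary in at least $n-2$ dimensions. Then a general member $f:C\to\bP^2$ of $Z$ has type I or II.
\end{lemma}

\begin{proof}
Let $C_i$ be the noncontracted components of $C$. There are at least two, since stability forbids contracting a leaf of the dual tree. Let $F_1,\ldots,F_r$ be the connected components of $f^{-1}(E)$. Each $F_j$ maps to a point $q_j\in E$. Let $\mu_{ij}$ be the multiplicity of $(f|_{C_i})^*E$ at $C_i\cap F_j$, or $0$ if this set is empty, and put $w_j=\sum_i\mu_{ij}>0$. We make three observations.

First, the bipartite graph joining $C_i$ to $F_j$ when $\mu_{ij}\ne0$ has no cycles, because $C$ is a tree.

Second, for a map close to $f$ with smooth source, the pullback of $E$ has degree $w_j$ near $F_j$. This is the argument principle, applied on small circles in the $C_i$ around $F_j$. Since $f$ is a limit of maps in $U$, the $w_j$ arise by grouping and adding $m_1,\ldots,m_n$. So $r\le n$, and if $r=n$ the two sequences agree up to order.

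Third, $q=(q_j)$ lies in the variety
$$\Sigma=\Bigl\{q\in E^r:\sum_j\mu_{ij}q_j\sim d_iH\text{ for all }i\Bigr\},\qquad d_i=\deg f|_{C_i}.$$
By Lemma \ref{th:finite}, the divisor $\sum w_jq_j$ determines the image curve up to finitely many choices. Therefore
\begin{equation}
\label{eq:rank}
n-2\le\dim\Sigma=r-\rk\mu.
\end{equation}

In particular $r\ge2$. If $\mu$ had rank one, all its entries would be positive and the graph would have a cycle. So $\rk\mu=2$, $r=n$, and $q$ is a general point of $\Sigma$.

Each row of $\mu$ now has entries at most $2$ and sum at least $3$, so it has at least two nonzero entries. The rows are then independent. Indeed, the rows occurring in a linear relation, together with the columns they meet, would form a subgraph with all valences at least two, which would contain a cycle. So there are exactly two rows. It follows that $C=C_1\cup C_2$, since a contracted component would force three leaves.

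The supports of the two rows cover all $n$ columns and share at most one. So a combination involving both rows has at least $n-1\ge3$ nonzero entries, while a multiple of one row has entries of one sign. Hence no difference of two standard basis vectors lies in the row space, and the $q_j$ are distinct. By the remark on birationality, $f_i=f|_{C_i}$ lies in some $U_{d_i}^{k_i}$.

Each row meets a column which the other does not. Thus the images of the $f_i$ differ, and the projections $\Sigma\to S_{d_i}^{k_i}$ are submersions. So $f_i$ lies over a general point of $S_{d_i}^{k_i}$, and it is regular by Proposition \ref{th:regular}. If the node does not map to $E$, we have type I. If it does, it accounts for one weight $w_j=2=1+1$, and we have type II.
\end{proof}

\begin{lemma}
\label{th:mult}
Every map $f$ of type I or II is a smooth point of $W$. Near $f$, the boundary of $M_0$ cuts out a smooth divisor on $W$, with multiplicity $1$ for type I and $2$ for type II.
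\end{lemma}

\begin{proof}
The map $f$ and all nearby maps are birational onto their images, so (S2) applies. Let $\delta_j$, $1\le j\le k_1+k_2$, be the discriminants at the tangencies of $f_1$ and $f_2$. The scheme $\{\epsilon=0,\ \delta_j=0\}$ is locally the fiber product over $\bP^2$ of the universal curves over the $U_{d_i}^{k_i}$. By regularity it is smooth of codimension $1+k_1+k_2$, and the image of the node defines a submersion from it to $\bP^2$. So $M_0$ has local coordinates $(\epsilon,\tau)$ with the $\delta_j$ among the $\tau$. For type I we have $U=\{\delta_j=0,\ \epsilon\ne0\}$, and we are done.

For type II, use the coordinates $(u,v,\tau)$ on the universal curve near the node. A local equation of $E$ pulls back to
$$\varphi=s(\tau)+gu+hv,$$
where $g$ and $h$ are units because both branches are transverse to $E$. By the submersion just noted, $ds$ and the $d\delta_j$ are independent. The two zeros of $\varphi$ on a smooth fiber $uv=\epsilon$ coincide exactly when that fiber contains a solution of
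$$\varphi=0,\qquad u\varphi_u-v\varphi_v=0.$$
The Jacobian of this system in $(u,v)$ is $-2gh\neq0$ at the origin, so there is a unique solution $(u(\tau),v(\tau))$. It satisfies $v=u\varphi_u/\varphi_v$ and $s=-u(g+h\varphi_u/\varphi_v)$, and the last factor equals $2g$ at the origin. Hence $uv=\gamma(\tau)s^2$ for a unit $\gamma$, and
$$W=\{\delta_j=0,\ \epsilon=\gamma s^2\}.$$
This is smooth, with $s$ as one of its coordinates.
\end{proof}

\section{Intersection numbers on $|dH|$}
\label{sec:int}

In this section we reduce all the numbers $N_d(a,b,c)$ with $b+c=k$ to a single constant.

The variety $\Delta$ consists of the divisors $2B+B'$ with $B\in\mathrm{Sym}^kE$ and $B'\in|dH-2B|$. If $2k<3d$, it is the image of a projective bundle over $\mathrm{Sym}^kE$ and so is irreducible. If $2k=3d$, it has four disjoint components $\{2B:B\in|\theta|\}$, one for each class $\theta$ with $2\theta\sim dH$.

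\begin{definition}
\label{def:K}
Let $K_d^k$ be the number of maps in $U_d^k$ lying over a general point of $\Delta$. If $2k=3d$, we take the average of this number over the four components.
\end{definition}

\begin{proposition}
\label{th:count}
The curves counted by $N_d(a,b,c)$ are images of regular maps, and
\begin{equation}
\label{eq:count}
N_d(a,b,c)=K_d^{b+c}\cdot\frac{2^c\,t!\,(t+1+c)}{c!\,(t+1-c)!}.
\end{equation}
\end{proposition}

\begin{proof}
Put $k=b+c$, and let $V\subset R$ be the closure of the image of $U$. Let $G$ be the divisor of specified contacts, of degree $a+2b$. Fixing these contacts defines a fiber $S_G$ of a projection $S\to E^{a+b}$. There remain $t+1\ge1$ coordinates, say $q_1,\ldots,q_{t+1}$, of which $c$ have $m_i=2$. So $S_G$ has pure dimension $t$. Since $G$ is general, a general point of $S_G$ is a general point of $S$. In particular $S_G$ has degree $c!\,(t+1-c)!$ over its image $\Delta_G\subset\Delta$.

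The curves to be counted belong to $X=V\cap\rho^{-1}(\Delta_G)$, taken with its reduced structure. As $\rho$ is finite, any member of $X$ through $t$ general points lies over a general point of $\Delta_G$. It is therefore the image of a regular map with the required contacts. Hence $N_d(a,b,c)$ is the degree of the $t$-dimensional part of $X$.

By Lemma \ref{th:finite} and the projection formula, this degree is $K_d^k\deg\Delta_G$. The average is the correct factor when $2k=3d$. In that case each component of $\Delta$ meets $\Delta_G$ in the image of a linear system $\bP^{c-1}$ under $B\mapsto G+2B$, and these four pieces have the same degree $2^{c-1}$.

To find $\deg\Delta_G$, choose distinct points $o_1,\ldots,o_t\in E$ outside $G$. The hyperplane of divisors containing $o_l$ pulls back to $\sum_{i\le t+1} m_i\{q_i=o_l\}$ on $S_G$. To intersect these $t$ divisors, we choose an index $j\le t+1$ and match the other coordinates with the $o_l$ in one of $t!$ ways. The relation defining $S$ then has $m_j^2$ reduced solutions $q_j$. The total is
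$$t!\sum_jm_j^2\prod_{i\ne j}m_i=t!\,\Bigl(\prod_i m_i\Bigr)\Bigl(\sum_j m_j\Bigr)=t!\,2^c\,(t+1+c).$$
Dividing by $c!\,(t+1-c)!$ gives the result.
\end{proof}

\section{Derivation of Cadman's formulas}
\label{sec:main}

For $0\le2k\le3d$ and $0\le 2k_i\le 3d_i$, put
$$f_d^{(k)}=\frac{3d}{3d-k}\binom{3d-k}{k},\qquad
\alpha=\frac{(3d_1-2k_1)(3d_2-2k_2)(3d_2-1)}{3d_2(3d_2-1-k_2)}.$$
(The arXiv text of \cite{C1} uses the symbol $f_d^{(k)}$ without printing its value.) Write $T_d^k=N_d(0,0,k)$. Then (\ref{eq:count}) gives
\begin{equation}
\label{eq:T}
T_d^k=2^kK_d^kf_d^{(k)},\qquad (3d_1-2k_1)\,N_{d_2}(1,0,k_2)=\alpha\,T_{d_2}^{k_2},
\end{equation}
where $N_{d_2}(1,0,k_2)=0$ if $2k_2=3d_2$.

\begin{theorem}[Cadman]
\label{th:main}
The curves counted by $N_d(a,b,c)$ have at worst nodes and are smooth along $E$. With $t=3d-1-a-2b-c$, their number is
\begin{equation}
\label{eq:main1}
N_d(a,b,c)=2^cK_d^{b+c}\left[\binom tc+2\binom t{c-1}\right].
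\end{equation}
We have $K_1^0=K_1^1=1$ and $K_2^3=3/4$. In all other cases $n=3d-k\ge4$, and with $n_1=3d_1-k_1$,
{\small
\begin{align}
K_d^kf_d^{(k)}={}&\sum_{\substack{d_1+d_2=d\\k_1+k_2=k}}K_{d_1}^{k_1}K_{d_2}^{k_2}f_{d_1}^{(k_1)}f_{d_2}^{(k_2)}
\left[d_1^2d_2^2\binom{n-4}{n_1-2}-d_1^3d_2\binom{n-4}{n_1-1}\right]\notag\\
&+\sum_{\substack{d_1+d_2=d\\k_1+k_2=k-1}}K_{d_1}^{k_1}K_{d_2}^{k_2}f_{d_1}^{(k_1)}f_{d_2}^{(k_2)}\,\alpha\label{eq:main2}\\
&\qquad\qquad\times\left[2d_1d_2\binom{n-4}{n_1-2}-d_1^2\binom{n-4}{n_1-1}-d_2^2\binom{n-4}{n_1-3}\right].\notag
\end{align}}%
The sums run over $d_i\ge1$ and $0\le2k_i\le3d_i$. In particular, all these numbers are independent of $E$.
\end{theorem}

\begin{proof}
The first assertion and (\ref{eq:main1}) restate Proposition \ref{th:count}.

For $d\le2$, each divisor in $|dH|$ is cut out by a unique curve of degree $d$. So $K_1^0=K_1^1=1$. For $(d,k)=(2,3)$, the components of $\Delta$ are surfaces, and the double lines make up the one with $\theta\sim H$. Two distinct lines cut out an even divisor only if they are tangent lines through a common point of $E$, and such pairs vary in one dimension. So a general point of each of the other three components comes from a smooth conic, and $K_2^3=3/4$.

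Now let $n\ge4$. Let $Y\subset M_n$ be the closure of the set of maps in $U$ with $n$ distinct markings. It has pure dimension $2n-1$. By (S4), $D(12|34)$ and $D(13|24)$ cut out rationally equivalent cycles on $Y$. Require markings $1,2$ to map to general lines $L_1,L_2$, and markings $3,\ldots,n$ to general points $p_3,\ldots,p_n$. These are $2n-2$ conditions. By Kleiman's theorem, a component $Z'$ of either cycle contributes its multiplicity times the number of its points satisfying the conditions, and those points are general in $Z'$. The totals for the two cycles are equal.

Suppose first that a contributing $Z'$ dominates a component of $W$. Its general member is then a regular map with a contracted tail. The markings on the tail have the same image, so they must be exactly $1$ and $2$, mapping to $L_1\cap L_2$. Near such a point $Y$ is the $n$-fold fiber product of the universal curve over $U$, and $D(12|34)$ is a reduced diagonal. We are counting the curves through the $n-1$ general points $L_1\cap L_2,p_3,\ldots,p_n$. So these components contribute $T_d^k$ to $D(12|34)$ and nothing to $D(13|24)$.

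For any other contributing $Z'$, we have $\dim\pi(Z')\le n-2$. By (S3), its general member is a general member of $\pi(Z')$ with $n$ distinct smooth points marked. The source is reducible, and the image can be made to pass through $n-2$ general points. By Lemmas \ref{th:boundary} and \ref{th:mult}, and since $\pi$ is smooth at such points, we must count the marked maps of type I once and those of type II twice. Write $T_i=T_{d_i}^{k_i}$, and note that the component $C_i$ can pass through at most $n_i-1$ general points.

For type I we have $n_1+n_2=n$, so $C_i$ carries exactly $n_i-1$ of the markings $3,\ldots,n$. Once these are distributed, there are $T_1T_2$ pairs of curves, each a general point of $U_{d_1}^{k_1}\times U_{d_2}^{k_2}$. The two curves do not meet on $E$, because their contact points move. Their branches meet transversally, by Proposition \ref{th:regular}(2) and generic smoothness. So there are $d_1d_2T_1T_2$ glued maps.

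For type II we have $n_1+n_2=n+1$. There is a unique way to name the components so that $C_1$ carries $n_1-1$ of the markings $3,\ldots,n$ and $C_2$ carries $n_2-2$. There are $T_1$ choices for $C_1$, and $3d_1-2k_1$ choices for the simple contact which becomes the node. This contact is a general point of $E$, independent of the points assigned to $C_2$. So there are $N_{d_2}(1,0,k_2)$ choices for $C_2$. The two images differ, since otherwise $n_2=(n+1)/2>2$ and $C_1$ would pass through an extra general point. By (\ref{eq:T}) there are $\alpha T_1T_2$ glued maps.

It remains to distribute the markings. Placing marking $1$ or $2$ on $C_i$ gives a factor $d_i$, and the distribution of $5,\ldots,n$ gives a binomial coefficient. For type I we name the components so that $C_1$ carries marking $1$. For type II either of the two separated pairs may lie on $C_1$. The total for $D(12|34)$ is
$$T_d^k+\sum_{\rm I}T_1T_2\,d_1^3d_2\binom{n-4}{n_1-1}
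+2\sum_{\rm II}\alpha T_1T_2\left[d_1^2\binom{n-4}{n_1-1}+d_2^2\binom{n-4}{n_1-3}\right],$$
and the total for $D(13|24)$ is
$$\sum_{\rm I}T_1T_2\,d_1^2d_2^2\binom{n-4}{n_1-2}
+2\sum_{\rm II}\alpha T_1T_2\cdot2d_1d_2\binom{n-4}{n_1-2}.$$
Equating these, substituting (\ref{eq:T}) and dividing by $2^k$ gives (\ref{eq:main2}).
\end{proof}

For example, the recursion gives $K_2^1=K_2^2=1$, $K_3^1=10$ and $K_3^4=4$.

\section{Enumerativity of the twisted invariants}
\label{sec:enum}

Nothing above depends on this section, in which we recover \cite[5.1]{C1}. Take $b=0$ and $k=c$, so that $n-1=a+t$, and put $\ell=3d-2c$. Let $\sK$ be the stack of genus $0$, degree $d$ twisted stable maps to the square root stack of $\bP^2$ along $E$, with $\ell$ twisted and $t$ untwisted markings. We recall its basic properties from \cite{C2,C3}; see also \cite[\S2.1]{CC}.
\begin{enumerate}
\item[(T1)] A twisted stable map has an underlying stable map $f$ to $\bP^2$, and its twisted markings and nodes map to $E$. On a noncontracted component they are the points where $f^*E$ has odd multiplicity. On a contracted component their number is even.
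\item[(T2)] Families with smooth source are families of marked maps together with an effective divisor $A$ such that $f^*E-2A$ is the sum of the twisted markings.
\item[(T3)] The expected dimension of $\sK$ is $n-1+t$.
\end{enumerate}
Let $I_d(a,c)$ be the Gromov-Witten invariant obtained by sending the untwisted markings to general points of $\bP^2$ and $a$ of the twisted markings to general points of $E$.

\begin{theorem}[Cadman]
$I_d(a,c)=(3d-a-2c)!\,N_d(a,0,c)$.
\end{theorem}

\begin{proof}
Let $f$ underlie a point of $\sK$ satisfying the conditions. Define $F_j$, $q_j$, $w_j$ and $\mu$ as in Lemma \ref{th:boundary}, and let $\ell_j$ be the number of twisted markings on $F_j$. By (T1) the positive integer $w_j+\ell_j$ is even, so $2r\le3d+\ell=2n$. On the other hand, $f$ satisfies $a+t$ general conditions, and there are only finitely many possible matrices $\mu$. The argument for (\ref{eq:rank}) therefore gives $n-1\le r-\rk\mu$.

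Hence $r=n$, $\rk\mu=1$, each $(w_j,\ell_j)$ is $(2,0)$ or $(1,1)$, and $q$ is a general point of $S$. The graph has no cycles and $r\ge2$, so there is only one noncontracted component. The markings have distinct images, so by stability there are no contracted components. The $q_j$ are distinct, so $f\in U$.

Thus $f$ is one of the $N_d(a,0,c)$ regular maps of Proposition \ref{th:count}, with its $3d-a-2c$ free simple contacts labelled in any order. By (T2), $\sK$ is locally the $t$-fold fiber product of the universal curve over the scheme $\{\delta_1=\cdots=\delta_c=0\}$. By Proposition \ref{th:regular}(2) and (T3), this is smooth of the expected dimension. Generic smoothness now shows that each labelled map counts once.
\end{proof}

\end{document}
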